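\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage[most]{tcolorbox}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathds 1}
\newcommand{\inr}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{\widehat\Sigma}
\newcommand{\op}{{2\to2}}
\newcommand{\HS}{{\rm HS}}

\title{Covariance estimation with one matrix for every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
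We determine how accurately a covariance estimator $\hS$ can estimate the variance of a fixed marginal $\inr{X,u}$ when it is not told the direction $u\in\R^d$. Under an $L_q-L_2$ norm equivalence with $q\ge4$, the minimax relative error of $\inr{\hS u,u}$ at confidence $1-\delta$ is of order
\[
\sqrt{\frac{\log(1/\delta)}{N}}+\left(\frac{\min\{d,\delta^{-2/(q-2)}\}}{N}\right)^{1-2/q}.
\]
For $q=4$ this means that no estimator improves on Chebyshev's inequality when $\delta\ge1/d$, and that for smaller $\delta$ a single direction is as hard as the operator norm. For $q>4$ we construct one estimator, independent of $\delta$ and of the loss, that has the gaussian error in every operator norm, up to a remainder of order $(d/N)^{1-2/q}$. The remainder is unavoidable even at constant confidence.
\end{abstract}

\section{Introduction}
This article asks how well one matrix, computed from heavy-tailed data, can reproduce the variances of the marginals of a random vector. The benchmark comes from the real line. Throughout, $N$ is the sample size, $1-\delta$ is the confidence level and $n=\log(1/\delta)$.

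Let $x$ be a centred random variable with $\|x\|_{L_4}\le\kappa\|x\|_{L_2}$. By Chebyshev's inequality, the empirical variance has a relative error of at most $\kappa^2/\sqrt{\delta N}$. The median of means does much better. It returns $\widehat\nu$ for which, with probability at least $1-\delta$,
\begin{equation}\label{eq:1d}
|\widehat\nu-\E x^2|\le C\kappa^2\,\E x^2\sqrt{\frac nN},
\end{equation}
and this rate is optimal even for gaussian data (see \cite{DLLO,LM19}).

In $\R^d$ the moment assumption is imposed on every marginal.

\begin{definition}
For $q\ge4$, let $\mathcal P(q,\kappa)$ be the class of centred random vectors $X$ in $\R^d$ that have an invertible covariance matrix $\Sigma$ and satisfy, for every $u\in\R^d$,
\[
\|\inr{X,u}\|_{L_q}\le\kappa\,\sigma(u),\qquad\text{where }\ \sigma^2(u)=\inr{\Sigma u,u}.
\]
A \emph{covariance estimator} is a function of $N$ independent copies of $X$ whose values are symmetric matrices. It may be randomised and may depend on $q,\kappa$ and $\delta$.
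\end{definition}

Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $\Sigma$ and put $r(\Sigma)=\tr(\Sigma)/\lambda_1$. Abdalla and Zhivotovskiy \cite{AZ} and Oliveira and Rico \cite{OR} showed that if $X\in\mathcal P(4,\kappa)$ and $N\ge C(\kappa)(r(\Sigma)+n)$, there is an estimator for which, with probability at least $1-\delta$,
\begin{equation}\label{eq:opnorm}
\|\hS-\Sigma\|_\op\le C(\kappa)\lambda_1\sqrt{\frac{r(\Sigma)+n}{N}}.
\end{equation}
Following the work of Lugosi and Mendelson on the mean \cite{LM24}, Abdalla and Mendelson \cite{AM} looked for an estimator whose marginals $\inr{\hS u,u}$ are as good as \eqref{eq:1d}. Their error bound holds for all $u\in S^{d-1}$ at once, and is of order
\begin{equation}\label{eq:AM}
\sigma^2(u)\sqrt{\frac nN}+\max\left\{\sigma(u),\sqrt{\lambda_{cn}}\right\}\sqrt{\frac{\sum_{i\ge cn/2}\lambda_i}{N}}.
\end{equation}
When $X$ is isotropic and $d\gg n$, the second term is of order $\sqrt{d/N}$. A term of this size is needed even for gaussian data, but there it is only the cost of controlling all directions on the same event. In each \emph{fixed} direction, the sample covariance of a gaussian vector satisfies \eqref{eq:1d} with no additional term. To compare heavy-tailed data with gaussian data, we therefore move the quantifier outside the probability.

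\begin{definition}
An estimator has \emph{marginal accuracy} $\eps$ if for every $X\in\mathcal P(q,\kappa)$ and every $u\in S^{d-1}$,
\[
\PP\left(|\inr{(\hS-\Sigma)u,u}|>\eps\,\sigma^2(u)\right)\le\delta .
\]
Let $\eps^*$ be the infimum of the marginal accuracies of all covariance estimators.
\end{definition}

If $u$ is revealed in advance, \eqref{eq:1d} applies. More generally, Bartl and Mendelson \cite{BM} attain the gaussian error on any given set of directions, using a procedure that is built from that set, from $\delta$ and from a crude description of the $L_2$ metric. Practical estimators are also tailored to the loss, with different truncations for the entrywise norm and the operator norm \cite{Ke}. A covariance matrix, however, is usually computed once and then used for many purposes.

\begin{tcolorbox}
\begin{Question}\label{qu}
Is there a covariance estimator each of whose marginals is an optimal one-dimensional estimator? If not, what is $\eps^*$, and how close to the gaussian error can one matrix come for all losses?
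\end{Question}
\end{tcolorbox}

Our main result answers the first part in the negative and identifies $\eps^*$ at every confidence level.

\begin{tcolorbox}
\begin{theorem}[Main Result]\label{thm:main}
For every $q\ge4$ there is $\kappa_0(q)$ for which the following holds. If $\kappa\ge\kappa_0$, $0<\delta\le1/8$ and $N\ge C(q,\kappa)(d+n)$, then, up to factors that depend only on $q$ and $\kappa$,
\[
\eps^*\ \sim\ \sqrt{\frac{\log(1/\delta)}{N}}+\left(\frac{\min\{d,\delta^{-2/(q-2)}\}}{N}\right)^{1-2/q}.
\]
\end{theorem}
\end{tcolorbox}

Under the $L_4-L_2$ assumption of \cite{AM}, the theorem reads
\[
\eps^*\sim\sqrt{\frac{\log(1/\delta)+\min\{d,1/\delta\}}{N}}.
\]
For $\delta\ge1/d$, the sample covariance with its Chebyshev bound is optimal, so the improvement from $1/\delta$ to $\log(1/\delta)$ in \eqref{eq:1d} is lost entirely. For $\delta\le1/d$, one direction costs as much as all of them together. The lower bound uses only vectors with $\frac14I_d\preceq\Sigma\preceq3I_d$. Hence the term $\sqrt{d/N}$ in \eqref{eq:AM} is necessary even without uniformity.

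The theorem also restricts familiar constructions. If an estimator commutes with rotations, as spectral truncation does, its worst direction can be rotated to $e_1$. At confidence $1-1/d$, its worst-case error in the entry $\Sigma_{11}$ is therefore at least $c\sqrt{d/N}$, while the entrywise median of means has error $C\sqrt{\log(d)/N}$ in all the entries.

When $q>4$, the second term in Theorem \ref{thm:main} is smaller than $\sqrt{d/N}$. Our second result shows that this term is the entire price of not knowing the loss. Set
\[
d_q=d\left(\frac dN\right)^{1-4/q},\qquad\text{so that}\qquad \sqrt{\frac{d_q}{N}}=\left(\frac dN\right)^{1-2/q}.
\]
For a bounded set $U\subset\R^d$, put $\sigma(U)=\sup_{u\in U}\sigma(u)$ and $\ell(U)=\E\sup_{u\in U}\inr{G,u}$, where $G\sim\mathcal N(0,\Sigma)$.

\begin{tcolorbox}
\begin{theorem}[Upper Bound]\label{thm:universal}
For $q>4$ and $\kappa\ge1$ there are constants $c,C$ depending only on $q$ and $\kappa$ for which the following holds. If $N\ge Cd$, there is one estimator $\hS$ such that for every $X\in\mathcal P(q,\kappa)$, all bounded sets $U,V\subset\R^d$ and every $\delta\in[e^{-cN},1/2]$, with probability at least $1-\delta$,
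\begin{multline*}
\sup_{u\in U,\,v\in V}|\inr{(\hS-\Sigma)u,v}|\\
\le\frac{C}{\sqrt N}\left(\sigma(U)\ell(V)+\sigma(V)\ell(U)+\sigma(U)\sigma(V)\sqrt{n+d_q}\right).
\end{multline*}
The estimator is positive semi-definite, commutes with invertible linear maps, and does not depend on $U$, $V$ or $\delta$.
\end{theorem}
\end{tcolorbox}

Without $d_q$, this is the bound satisfied by the sample covariance of a gaussian vector (see \cite{Men16}). The left-hand side can be the operator norm between any two norms on $\R^d$. For example, the same matrix has relative error of order $\sqrt{(\log d+n+d_q)/N}$ in the coordinate directions, $\sqrt{(s\log(ed/s)+n+d_q)/N}$ on all $s$-sparse vectors, and $\sqrt{(d+n)/N}$ on the whole space. If $d\le N^{(q-4)/(2q-4)}$, then $d_q\le1$ and the estimator has the gaussian error for every such norm and every admissible $\delta$.

Theorem \ref{thm:main} shows that $d_q$ is needed when $\delta$ is polynomially small. Our last result shows that it is needed at constant confidence too.

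\begin{tcolorbox}
\begin{theorem}[Lower Bound]\label{thm:constant}
For every $q\ge4$ there are $\kappa_0,c,d_0$ depending only on $q$ for which the following holds. If $d_0\le d\le N$, then for every covariance estimator there are $X\in\mathcal P(q,\kappa_0)$ and a set $T\subset S^{d-1}$ with $|T|\le d^{q+4}$ such that, with probability at least $9/10$,
\[
\max_{u\in T}\frac{|\inr{(\hS-\Sigma)u,u}|}{\sigma^2(u)}\ge c\sqrt{\frac{d_q}{N}}.
\]
\end{theorem}
\end{tcolorbox}

An estimator that knows $T$ achieves $C(q)\sqrt{\log(d)/N}$ on this set, by fitting a matrix to the intervals \eqref{eq:1d}. So the threshold $d=N^{(q-4)/(2q-4)}$ is sharp up to a logarithmic factor, and it lies below $\sqrt N$ for every finite $q$.

\begin{remark}
The lower bounds are information-theoretic. We make no claim about the running time of the estimator in Theorem \ref{thm:universal}, and our constants deteriorate as $q\downarrow4$. That theorem requires $N\gtrsim d$; a version of its one-direction case in terms of the effective rank appears in Remark \ref{rem:rank}.
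\end{remark}

Other obstructions are known for the mean. Chen and Cherapanamjeri \cite{CC} found one for the Mahalanobis loss when only two moments exist. Aden-Ali, Cherapanamjeri, H{\o}gsgaard, Larsen and Zhivotovskiy \cite{ACHLZ} found one for $\ell_p$ norms with small samples, and showed that certain general-purpose estimators are suboptimal in those norms. The obstruction here applies to every estimator, and it persists for large samples and when $\Sigma$ is known up to a constant factor.

\vskip0.3cm
We use the following notation. For symmetric matrices, $\inr{A,B}=\tr(AB)$ and $\|A\|_\HS^2=\inr{A,A}$. We write $[N]=\{1,\dots,N\}$ and $I^c=[N]\setminus I$. The letters $c,C$ stand for positive constants that may change between occurrences, with any dependence on parameters either displayed or announced. Constants with a subscript stay fixed once defined.

The lower bounds are proved in Section \ref{sec:lower}. Section \ref{sec:regular} defines the estimator, which is the sample covariance of a carefully selected subsample. Section \ref{sec:fixed} analyses it in a fixed direction and completes the proof of Theorem \ref{thm:main}. Section \ref{sec:sets} derives Theorem \ref{thm:universal} by chaining.

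\section{Lower Bounds}\label{sec:lower}
Both proofs use distributions for which about $d$ sample points are larger than the rest by a factor of about $(N/d)^{1/q}$. These points contribute about $(d/N)^{1-2/q}$ to the covariance, so a more accurate estimator must use them. We show that it must then be visibly correlated with the individual large points.

This step is the \emph{fingerprinting} method from differential privacy \cite{BUV}. Its score-function form appears in \cite{CWZ,KMS,PH}, the divergence theorem is used in \cite{LT}, and the inverse Wishart prior in \cite{Nar}. In those works, privacy is what forbids the correlation. Here it is forbidden by accuracy itself: each large point could have been a rare event under another distribution, for which its direction is the one being tested.

\subsection{A single direction}
If $f$ is a polynomial of degree at most $2$ in a gaussian vector, then $\|f\|_{L_4}\le3\|f\|_{L_2}$ by hypercontractivity. The Paley-Zygmund inequality gives
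\begin{equation}\label{eq:PZ}
\PP\left(|f|\ge\tfrac12\|f\|_{L_2}\right)\ge c_0:=1/144.
\end{equation}
Set $C_1=(\sqrt8+2/\sqrt{c_0})^2$ and $\eta=1/(64C_1)$.

\begin{proposition}\label{prop:lower}
For $q\ge4$ there are $\kappa_0,c_1,d_0$ depending only on $q$ for which the following holds. If $\kappa\ge\kappa_0$, $d_0\le d\le N/2$ and $\delta\le c_1d^{-(q-2)/2}$, then no estimator has marginal accuracy $\frac\eta3(d/N)^{1-2/q}$.
\end{proposition}

\begin{proof}
Put
\[
p=\frac dN,\qquad a=p^{-1/q},\qquad \Delta=pa^2=\left(\frac dN\right)^{1-2/q},
\]
and suppose that $\hS$ has marginal accuracy $\eta\Delta/3$. By permuting the sample at random, we may assume that the law of $\hS$ does not depend on the order of the sample. Note that $\delta d\le c_1$, because $q\ge4$.

\medskip\noindent\textbf{Step 1 - the distributions.}
Let $\mathcal K$ be the set of symmetric matrices $\Theta$ with $\|\Theta\|_\op\le1/2$. For $\Theta\in\mathcal K$, write $\Gamma=I_d+\Theta$ and
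\[
P_\Theta=(1-p)\,\mathcal N(0,I_d)+p\,\mathcal N(0,a^2\Gamma).
\]
The covariance of $P_\Theta$ is $\Sigma_\Theta=\Sigma_0+\Delta\Theta$, where $\Sigma_0=(1-p+\Delta)I_d$.

We also need perturbations of $P_\Theta$. For $\alpha\in[0,1]$ and $\|w\|_2^2\le C_1d$, let $\nu$ be the law of $\pm a\Gamma y$, where $y\sim\mathcal N(\alpha w,(1-\alpha^2)\Gamma^{-1})$ and the sign is uniform and independent of $y$. Define
\[
Q_{\Theta,\alpha,w}=(1-\pi_\alpha)P_\Theta+\pi_\alpha\nu,\qquad \pi_\alpha=\frac1N\min\left\{1,\frac{d}{(1+\alpha\sqrt d)^q}\right\}.
\]
We say that $P_\Theta$ and the measures $Q_{\Theta,\alpha,w}$ are \emph{attached} to $\Theta$.

For a unit vector $u$, the marginal of $\nu$ has $L_q$ norm at most $C(q)a(1+\alpha\sqrt d)$. Since $a^q=N/d$, it follows that $\pi_\alpha\int|\inr{x,u}|^q\,d\nu\le C(q)$. By H\"older's inequality and $\pi_\alpha\le1/N$, the covariance of $Q_{\Theta,\alpha,w}$ is within
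\[
C(q)N^{-(1-2/q)}=C(q)d^{-(1-2/q)}\Delta\le\eta\Delta
\]
of $\Sigma_\Theta$ in the operator norm, provided that $d_0$ is large. So every attached measure has covariance between $\frac14I_d$ and $3I_d$, and belongs to $\mathcal P(q,\kappa_0)$ for a suitable $\kappa_0(q)$.

Set $A_0=(\hS-\Sigma_0)/\Delta$. Under any measure attached to $\Theta$, and for any unit vector $u$,
\begin{equation}\label{eq:A0}
\PP\left(|\inr{(A_0-\Theta)u,u}|>2\eta\right)\le\delta.
\end{equation}

\noindent\textbf{Step 2 - reduction to a bounded estimator.}
Let $z$ be an independent standard gaussian vector and set $C_2=2+8/c_0$. For a symmetric matrix $B$ we have $\E\inr{Bz,z}^2\ge\|B\|_\HS^2$, and $\PP(\|z\|_2^2>2d/c_0)\le c_0/2$. Hence, by \eqref{eq:PZ}, whenever $\|A_0\|_\HS>C_2d$ we have
\[
|\inr{(A_0-\Theta)z,z}|>2\eta\|z\|_2^2
\]
with conditional probability at least $c_0/2$. Fubini's theorem and \eqref{eq:A0} show that $\PP(\|A_0\|_\HS>C_2d)\le2\delta/c_0$.

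Let $A=A_0\one(\|A_0\|_\HS\le C_2d)$, which is a function of the data alone, and put $B=A-\Theta$. Under any measure attached to $\Theta$, and for any unit vector $u$,
\begin{equation}\label{eq:B}
\|B\|_\HS\le Cd\qquad\text{and}\qquad\PP\left(|\inr{Bu,u}|>2\eta\right)\le C\delta.
\end{equation}

\noindent\textbf{Step 3 - the estimator is correlated with a large point.}
Let $m(\Theta)$ be the expectation of $A$ under $P_\Theta$. As $A$ is bounded, $m$ is smooth in a neighbourhood of $\mathcal K$. By \eqref{eq:B}, if $c_1$ is small,
\[
\|m(\Theta)-\Theta\|_\op\le2\eta+C\delta d\le\tfrac14 .
\]
View $\mathcal K$ as a convex body in the space of symmetric matrices, which has dimension $d(d+1)/2$. At a boundary point $\Theta$ there is a unit vector $v$ with $\Theta v=\pm v/2$, and $\mathbf n=\pm vv^T$ is an outer unit normal. The normal is unique almost everywhere, and
\[
\inr{m(\Theta),\mathbf n}\ge\tfrac14=\tfrac12\inr{\Theta,\mathbf n}.
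\]
Apply the divergence theorem to $m$ and to the identity map. The average of $\operatorname{div}m$ over $\mathcal K$ is then at least $d(d+1)/4$. From now on, fix $\Theta\in\mathcal K$ with $\operatorname{div}m(\Theta)\ge d^2/4$.

Let $\xi_i$ be the indicator that $X_i$ comes from the second component of $P_\Theta$. In that case write $X_i=a\Gamma y_i$, so that $y_i\sim\mathcal N(0,\Gamma^{-1})$. The gradient in $\Theta$ of the log-likelihood of $(\xi_i,X_i)_{i\le N}$ is $\frac12\sum_i\xi_i(y_iy_i^T-\Gamma^{-1})$, and it has mean zero. Differentiating under the integral sign,
\[
\operatorname{div}m(\Theta)=\frac12\sum_{i=1}^N\E\,\xi_i\inr{B,y_iy_i^T-\Gamma^{-1}}.
\]
Let $\PP_1$ be the law under which $X_1=a\Gamma y$ with $y\sim\mathcal N(0,\Gamma^{-1})$, and $X_2,\dots,X_N$ are independent with law $P_\Theta$. By symmetry, and since $Np=d$,
\begin{equation}\label{eq:corr}
\E_1Z\ge\frac d2,\qquad\text{where }\ Z=\inr{By,y}-\tr(B\Gamma^{-1}).
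\end{equation}

\noindent\textbf{Step 4 - accuracy forbids this correlation.}
Let $z\sim\mathcal N(0,\Gamma^{-1})$ be independent of everything else. Fix $\alpha\in[0,1]$ and put $w=\alpha y+\sqrt{1-\alpha^2}\,z$. Given $w$, the law of $y$ is $\mathcal N(\alpha w,(1-\alpha^2)\Gamma^{-1})$.

Suppose that $\|w\|_2^2\le C_1d$, and draw a sample from $Q_{\Theta,\alpha,w}$. With probability at least $N\pi_\alpha/(2e)$, exactly one point comes from $\nu$ and its sign is positive. Conditionally on that event, the sample has the law $\PP_1(\cdot\,|\,w)$, up to its order. Apply \eqref{eq:B} in the direction $w/\|w\|_2$ and integrate over $w$:
\begin{equation}\label{eq:rare}
\PP_1\left(|\inr{Bw,w}|>2\eta C_1d,\ \|w\|_2^2\le C_1d\right)\le\frac{C\delta}{N\pi_\alpha}\le C(q)\,\delta\left(1+\alpha^qd^{q/2-1}\right).
\end{equation}

Given $B$ and $y$, the variable $\inr{Bw,w}$ is a polynomial of degree at most $2$ in $z$, with mean
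\[
M_\alpha=\alpha^2Z+\tr(B\Gamma^{-1}).
\]
Let $\mathcal E=\{\|y\|_2^2\le8d\}$. Since $\Gamma^{-1}\preceq2I_d$, we have $\PP(\|z\|_2^2>4d/c_0)\le c_0/2$. By \eqref{eq:PZ}, on $\mathcal E$ the conditional probability that both $|\inr{Bw,w}|\ge|M_\alpha|/2$ and $\|w\|_2^2\le C_1d$ is at least $c_0/2$. Therefore \eqref{eq:rare} implies that
\[
\PP_1\left(\mathcal E\cap\{|M_\alpha|>4\eta C_1d\}\right)\le C(q)\,\delta\left(1+\alpha^qd^{q/2-1}\right).
\]
Now $\alpha^2Z=M_\alpha-M_0$ and $8\eta C_1=1/8$. Taking $\alpha^2=1/s$, we obtain that for every $s\ge1$,
\[
\PP_1\left(\mathcal E\cap\{|Z|>sd/8\}\right)\le C(q)\,\delta\left(1+s^{-q/2}d^{q/2-1}\right).
\]
By \eqref{eq:B}, $|Z|\le Cd(\|y\|_2^2+d)$. So $|Z|\le Cd^2$ on $\mathcal E$, and the contribution of $\mathcal E^c$ to $\E_1|Z|$ is at most $Cd^2e^{-cd}$. Integrating the tail estimate,
\[
\E_1|Z|\le\frac d8+C(q)\,\delta\left(d^2+d^{q/2}\right)+Cd^2e^{-cd}\le\frac d8+C(q)c_1d+Cd^2e^{-cd}.
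\]
For $c_1$ small and $d_0$ large, this contradicts \eqref{eq:corr}.
\end{proof}

\noindent\textbf{Proof of the lower bound in Theorem \ref{thm:main}.}
Let $\tau=\sqrt{\log(1/(4\delta))/N}<1$, and compare $\mathcal N(0,I_d)$ with $\mathcal N(0,I_d+\tau e_1e_1^T)$. The Kullback-Leibler divergence between the two samples is at most $N\tau^2/4$. By the Bretagnolle-Huber inequality, every test between them errs with probability at least $\frac14e^{-N\tau^2/4}>\delta$. Hence $\eps^*\ge\tau/3\ge c\sqrt{n/N}$.

Next, let $d'=\lfloor\min\{d,(c_1/\delta)^{2/(q-2)}\}\rfloor$. If $d'<d_0$, the second term in the theorem is at most $C(q)/\sqrt N$, and we are done. Otherwise, append $d-d'$ independent standard gaussian coordinates to the vectors used in Proposition \ref{prop:lower} in dimension $d'$. This changes $\kappa_0$ by a bounded factor, and turns an estimator in $\R^d$ into one in $\R^{d'}$. Thus $\eps^*\ge\frac\eta3(d'/N)^{1-2/q}$. \qed

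\subsection{Constant confidence}
The previous proof takes expectations of the estimator, which is useful only when failures are rare. For Theorem \ref{thm:constant} we use a conjugate prior instead, and place all the rare events in one distribution.

Recall that $\Gamma$ has the inverse Wishart law $\mathcal{IW}(k,\Psi)$ if $\Gamma^{-1}$ is a Wishart matrix with $k$ degrees of freedom and scale $\Psi^{-1}$. After observing $m$ independent vectors $g_j\sim\mathcal N(0,\Gamma)$, the posterior is $\mathcal{IW}(k+m,\Psi+\sum_jg_jg_j^T)$. If $k>d+3$, the mean of $\mathcal{IW}(k,\Psi)$ is $\bar\Gamma=\Psi/(k-d-1)$, and for a symmetric matrix $A$ (see \cite{vR}),
\[
\operatorname{Var}\inr{A,\Gamma}=\frac{2\inr{A,\bar\Gamma}^2+2(k-d-1)\tr(A\bar\Gamma A\bar\Gamma)}{(k-d)(k-d-3)}.
\]
In particular, for $k\ge4d$ and $d\ge2$,
\begin{equation}\label{eq:IW}
\operatorname{Var}\inr{A,\Gamma}\le\frac Cd\,\|\bar\Gamma\|_\op^2\|A\|_\HS^2 .
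\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:constant}.}
Set $p=d/(8N)$, $a=p^{-1/q}$ and $\Delta=pa^2$. Let $q'$ be the smallest even integer with $q'\ge q$, and let $M=d^{q'+1}$.

Draw $\Gamma=d(H^TH)^{-1}\sim\mathcal{IW}(4d,dI_d)$, where $H$ is a $4d\times d$ standard gaussian matrix. Then draw $x_1,\dots,x_M$ independently from $\mathcal N(0,\Gamma)$. Let $X$ be standard gaussian with probability $1-p$, and uniform on $\{\pm ax_l:l\le M\}$ with probability $p$. Its covariance is
\[
\Sigma=(1-p)I_d+\Delta\Gamma_M,\qquad\Gamma_M=\frac1M\sum_{l\le M}x_lx_l^T .
\]
Let $T$ consist of an orthonormal eigenbasis of $\Gamma$, the vectors $x_l/\|x_l\|_2$, the vectors $e_i$, and the vectors $(e_i+e_j)/\sqrt2$ for $i<j$.

There is an absolute constant $\gamma\in(0,1)$ such that, with $\theta=\gamma^2/24$, the following hold with probability $1-o(1)$. Here and below, $o(1)$ refers to $d\to\infty$ and is uniform in $N$ and in the estimator.
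\begin{enumerate}[(a)]
\item $\frac1{10}I_d\preceq\Gamma\preceq2I_d$, and every interval of length $2\gamma$ contains at most $d/4$ eigenvalues of $\Gamma$.
\item $\max_l\|x_l\|_2^2\le4d$, $\|\Gamma_M-\Gamma\|_\op\le\theta$, and $\frac1M\sum_l\inr{x_l,u}^{q'}\le C(q)$ for every $u\in S^{d-1}$.
\item The number $m$ of sample points of the form $\pm ax_l$ is at most $d/4$, and their indices $l$ are distinct. The corresponding vectors $x_l$, denoted by $g_1,\dots,g_m$, satisfy $\|\sum_jg_jg_j^T\|_\op\le8d$.
\end{enumerate}
Indeed, (a) follows from the standard bounds on the singular values of $H$ and the Marchenko-Pastur law, whose limit has a density. The first claim in (b) is a $\chi^2$ tail bound. The other two follow from Markov's inequality: when $\Gamma\preceq2I_d$, the empirical moment tensor of order $j\le q'$ differs from its mean by at most $C(q)d^j/M$ in expected squared Hilbert-Schmidt norm. For (c), $m$ is binomial with mean $d/8$, the probability of a repeated index is at most $d^2/M$, and the last claim is again a bound on a gaussian matrix.

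When (a) and (b) hold, $X\in\mathcal P(q,\kappa_0)$ and $\Sigma\preceq4I_d$.

Let $\mathcal F$ be the $\sigma$-algebra generated by the sample, the component, sign and index of each sample point, and the internal randomness of the estimator. When the indices are distinct, the law of $\Gamma$ given $\mathcal F$ is inverse Wishart with $4d+m$ degrees of freedom and mean
\[
\bar\Gamma=\frac{dI_d+\sum_{j\le m}g_jg_j^T}{3d+m-1}.
\]
The matrix $\widehat\Gamma=(\hS-(1-p)I_d)/\Delta$ is $\mathcal F$-measurable. With $B=\widehat\Gamma-\Gamma$,
\begin{equation}\label{eq:identity}
\|\Gamma-\bar\Gamma\|_\HS^2=\inr{\widehat\Gamma-\bar\Gamma,\Gamma-\bar\Gamma}-\inr{B,\Gamma-\bar\Gamma}.
\end{equation}

Let $\mathcal A$ be the event that (a)--(c) hold and that the relative error on $T$ is at most $\theta\Delta/4$. On $\mathcal A$, we have $|\inr{Bu,u}|\le2\theta$ for every $u\in T$. We estimate the three terms of \eqref{eq:identity} on this event.

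First, the eigenbasis gives $|\inr{B,\Gamma}|\le4\theta d$ and $|\tr B|\le2\theta d$, and the directions $x_l$ give $|\inr{Bg_j,g_j}|\le8\theta d$. Thus $|\inr{B,\bar\Gamma}|\le2\theta d$, and
\[
|\inr{B,\Gamma-\bar\Gamma}|\le6\theta d=\gamma^2d/4 .
\]

Second, the remaining vectors in $T$ show that every entry of $B$ is at most $4\theta$ in absolute value. Hence, for large $d$, we have $\|\widehat\Gamma-\bar\Gamma\|_\HS\le d$ and $\|\bar\Gamma\|_\op\le5$. These two conditions, and the distinctness of the indices, are $\mathcal F$-measurable. By \eqref{eq:IW} and Chebyshev's inequality, outside an event of probability $O(d^{-1/2})$ they imply that
\[
|\inr{\widehat\Gamma-\bar\Gamma,\Gamma-\bar\Gamma}|\le d^{3/4}.
\]

Third, $\bar\Gamma$ differs from a multiple of $I_d$ by a matrix of rank at most $d/4$. By (a) and interlacing, at least $d/2$ singular values of $\Gamma-\bar\Gamma$ are at least $\gamma$. Thus $\|\Gamma-\bar\Gamma\|_\HS^2\ge\gamma^2d/2$.

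For large $d$ the three estimates contradict \eqref{eq:identity}, so $\PP(\mathcal A)=o(1)$. By Fubini's theorem, there is a realisation of $(\Gamma,x_1,\dots,x_M)$ that satisfies (a) and (b), and for which the relative error on $T$ exceeds $\theta\Delta/4$ with probability at least $9/10$. \qed

\section{A Regular Subsample}\label{sec:regular}
We turn to the construction of the estimator. The lower bounds show that discarding about $d$ points has a cost we must pay in any case. We use that freedom to ensure that no small group of points is too large in any direction.

As in \cite{AM}, we start with a crude estimate of $\sigma(u)$. Let $\beta=1/(4\kappa^4)$, and let $\widehat\psi(u)$ be the $\lceil\beta N\rceil$-th largest of the numbers $|\inr{X_i,u}|$. The next fact is standard and is proved in the Appendix.

\begin{lemma}\label{lem:oracle}
If $X\in\mathcal P(4,\kappa)$ and $N\ge C(\kappa)d$, then with probability at least $1-e^{-c(\kappa)N}$, for every $u\in\R^d$,
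\[
\tfrac12\sigma(u)\le\widehat\psi(u)\le3\kappa^2\sigma(u).
\]
\end{lemma}

For the rest of this section, $q>4$. Let $\kappa_1=16L\kappa^2$, where $L=L(q)$ is the constant from Theorem \ref{thm:sparse} below.

\begin{definition}
A set $I\subset[N]$ is \emph{regular} if for every $K\subset I$ and every $u\in\R^d$,
\[
\sum_{i\in K}\inr{X_i,u}^2\le\kappa_1\widehat\psi^2(u)\sqrt{N(|K|+d_q)}.
\]
Let $\widehat I$ be a regular set of maximal cardinality, with ties broken lexicographically, and set
\[
\hS=\frac1N\sum_{i\in\widehat I}X_iX_i^T .
\]
\end{definition}

An invertible linear map of the data does not change $\widehat I$, so $\hS$ commutes with such maps.

To show that $\widehat I$ is large, we need to bound the norms of small submatrices. Bounds of this type go back to \cite{ALPT} and were developed for heavy tails in \cite{MP,GLPT,Tik,AZ}. We need one that holds for all sizes at once, including those far below the dimension. The proof combines Maurey's empirical method with a sample compression argument.

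\begin{theorem}\label{thm:sparse}
For $q>4$ there is $L=L(q)$ for which the following holds. Let $1\le r\le N$, and assume that $\E|\inr{X,u}|^q\le1$ for every $u\in S^{d-1}$ and that $\E\|X\|_2^q\le r^{q/2}$. Set $R=r(N/r)^{2/q}$. Then with probability at least $1/2$ there is $J\subset[N]$ with $|J^c|\le8r$ such that, for every $K\subset J$,
\begin{equation}\label{eq:sparse}
\Big\|\sum_{i\in K}X_iX_i^T\Big\|_\op\le L\left(R+\sqrt{N|K|}\right).
\end{equation}
\end{theorem}

\begin{proof}
Let $\theta=\min\{1/48,(q-4)/64\}$. The constant $L$ is taken sufficiently large in terms of $\theta$ and $q$. Write $G_{ij}=\inr{X_i,X_j}$.

\medskip\noindent\textbf{Step 1 - the set $J$.}
Let $J$ be the set of indices $i$ for which
\[
\|X_i\|_2^2\le R\qquad\text{and}\qquad\sum_{j\ne i}|G_{ij}|^q\le NR^{q/2}.
\]
For $i\ne j$, independence gives $\E|G_{ij}|^q\le\E\|X\|_2^q\le r^{q/2}=(r/N)R^{q/2}$. By Markov's inequality, $\PP(i\notin J)\le2r/N$. Hence $|J^c|\le8r$ with probability at least $3/4$. By H\"older's inequality, if $i\in J$ and $|K|=k$,
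\begin{equation}\label{eq:row}
\sum_{j\in K\setminus\{i\}}G_{ij}^2\le Rk(N/k)^{2/q}\le R\sqrt{Nk}.
\end{equation}

\noindent\textbf{Step 2 - an extremal set.}
Suppose that \eqref{eq:sparse} fails, and let $K\subset J$ maximise
\[
\Big\|\sum_{i\in K}X_iX_i^T\Big\|_\op-L\sqrt{N|K|}.
\]
Let $k=|K|$, let $\lambda$ be the norm in this expression, and let $u$ be a top unit eigenvector. Then $\lambda>L(R+\sqrt{Nk})$.

Put $b_i=\inr{X_i,u}/\sqrt\lambda$ for $i\in K$. Then
\[
\sum_{i\in K}b_i^2=1,\qquad\sum_{j\in K}b_jX_j=\sqrt\lambda\,u,\qquad\sum_{j\in K}G_{ij}b_j=\lambda b_i .
\]
Deleting $i$ from $K$ lowers the norm by at most $\inr{X_i,u}^2$. Maximality therefore implies that, for every $i\in K$,
\begin{equation}\label{eq:flat}
\lambda b_i^2\ge L\sqrt N\left(\sqrt k-\sqrt{k-1}\right)\ge\frac L2\sqrt{\frac Nk}.
\end{equation}
Also, bounding the off-diagonal part of $(G_{ij})_{i,j\in K}$ by its Hilbert-Schmidt norm and using \eqref{eq:row},
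\[
\lambda\le R+\left(kR\sqrt{Nk}\right)^{1/2}\le\left(1+\tfrac12\sqrt k\right)\left(R+\sqrt{Nk}\right).
\]
Thus $k\ge4(L-1)^2$, and in particular $4\theta k\ge1$.

\medskip\noindent\textbf{Step 3 - sparsification.}
Select each $j\in K$ independently with probability $p_j=\min\{1,\theta kb_j^2\}$. Call the selected set $K_1$, and put $y=\sum_{j\in K_1}b_jX_j/p_j$. In this step, probabilities refer only to the selection.

Note that $b_j^2(1-p_j)/p_j\le1/(\theta k)$. Hence
\[
\E|K_1|\le\theta k\qquad\text{and}\qquad\E\|y\|_2^2\le\lambda+R/\theta\le2\lambda .
\]
For $i\in K$, let $W_i=\sum_{j\in K_1\setminus\{i\}}G_{ij}b_j/p_j$. Its mean is $(\lambda-\|X_i\|_2^2)b_i$, and $\lambda\ge2R$. By \eqref{eq:flat} and \eqref{eq:row},
\[
(\E W_i)^2\ge\frac{\lambda L}{8}\sqrt{\frac Nk}\qquad\text{and}\qquad\operatorname{Var}W_i\le\frac R\theta\sqrt{\frac Nk}.
\]
Therefore $\PP(|W_i|<|\E W_i|/2)\le32/(\theta L^2)\le1/16$.

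By three applications of Markov's inequality, there is a selection for which $|K_1|\le4\theta k$, $\|y\|_2^2\le8\lambda$, and $|W_i|\ge|\E W_i|/2$ for at least $3k/4$ indices. For $i\notin K_1$ we have $W_i=\inr{X_i,y}$. So there is $K'\subset K\setminus K_1$ with $|K'|\ge2k/3$ such that the unit vector $v=y/\|y\|_2$ satisfies
\[
|\inr{X_i,v}|\ge s_k:=\left(\frac{L}{256}\sqrt{\frac Nk}\right)^{1/2}\qquad\text{for every }i\in K'.
\]

\noindent\textbf{Step 4 - compression.}
For disjoint $K_1,K_2\subset[N]$ and signs $\eps\in\{-1,1\}^{K_2}$, let $y(K_1,K_2,\eps)$ be the shortest vector in $\operatorname{span}\{X_j:j\in K_1\}$ that satisfies $\eps_i\inr{X_i,y}\ge1$ for all $i\in K_2$. If there is no such vector, set it to $0$.

Take $\eps_i=\operatorname{sign}\inr{X_i,v}$ and $y^*=y(K_1,K',\eps)$. Since $v/s_k$ is feasible, $\|y^*\|_2\le1/s_k$. By the Karush-Kuhn-Tucker conditions, $y^*$ is a nonnegative combination of the projections onto the span of the active vectors $\eps_iX_i$. By Carath\'eodory's theorem, at most $|K_1|$ of them are needed. Hence $y^*=y(K_1,K_2,\eps)$ for some $K_2\subset K'$ with $|K_2|\le|K_1|$.

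We have shown that if \eqref{eq:sparse} fails, the following event $\mathcal B_k$ occurs for some $k\in[1/(4\theta),N]$. There are $(K_1,K_2,\eps)$ with $|K_1|,|K_2|\le4\theta k$ such that $y^*=y(K_1,K_2,\eps)$ has norm at most $1/s_k$, and $|\inr{X_i,y^*}|\ge1$ for at least $k/2$ indices outside $K_1\cup K_2$.

For a fixed triple, $y^*$ is independent of the points outside $K_1\cup K_2$. Given $y^*$ with $\|y^*\|_2\le1/s_k$, each of those points satisfies $|\inr{X_i,y^*}|\ge1$ with probability at most $s_k^{-q}$. The number of triples is at most $(eN/(2\theta k))^{8\theta k}$. By the union bound,
\[
\PP(\mathcal B_k)\le\left(\frac{eN}{2\theta k}\right)^{8\theta k}\left(2e\left(\frac{256}{L}\right)^{q/2}\left(\frac Nk\right)^{1-q/4}\right)^{k/2}.
\]
The total exponent of $N/k$ is $k(8\theta-(q-4)/8)\le0$. So $\PP(\mathcal B_k)\le5^{-k}$ when $L$ is large, and $\sum_k\PP(\mathcal B_k)\le1/4$.
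\end{proof}

A probability of $1/2$ can be upgraded at the cost of discarding a few more points. We use Talagrand's inequality on control by two points \cite[Theorem 3.1.1]{Tal95}. It states that if $\mathcal A$ is a set of $N$-tuples and $(X_i)_{i\le N}$ are independent, then with probability at least $1-2^{-m}/\PP(\mathcal A)^2$ there are $x,x'\in\mathcal A$ such that $X_i\in\{x_i,x_i'\}$ for all but at most $m$ indices.

\begin{proposition}\label{prop:regular}
There are $c,C,\kappa_2$ depending only on $q$ and $\kappa$ for which the following holds. If $X\in\mathcal P(q,\kappa)$, $N\ge Cd$ and $1\le t\le cN$, there is an event $\Omega_t$ of probability at least $1-5e^{-t}$ on which $|\widehat I^c|\le16d+2t\le N$ and
\begin{equation}\label{eq:regular}
\sum_{i\in K}\inr{X_i,u}^2\le\kappa_2\,\sigma^2(u)\sqrt{N(|K|+d_q)}\qquad\text{for all }K\subset\widehat I,\ u\in\R^d .
\end{equation}
\end{proposition}

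\begin{proof}
We may assume that $\Sigma=I_d$. By Minkowski's inequality in $L_{q/2}$, the vector $X/\kappa$ satisfies the assumptions of Theorem \ref{thm:sparse} with $r=d$, and then $R=\sqrt{Nd_q}$.

Let $\mathcal A$ be the set of samples for which the conclusion of that theorem holds, and apply Talagrand's inequality with $m=2t$. With probability at least $1-4e^{-t}$ we obtain $x,x'\in\mathcal A$, with corresponding sets $J(x)$ and $J(x')$. Put
\[
J=\{i\in J(x):X_i=x_i\}\cup\{i\in J(x'):X_i=x_i'\}.
\]
Then $|J^c|\le16d+2t$, and for every $K\subset J$ and $u\in\R^d$,
\[
\sum_{i\in K}\inr{X_i,u}^2\le4L\kappa^2\sigma^2(u)\sqrt{N(|K|+d_q)}.
\]
Let $\Omega_t$ be the intersection of this event with the event of Lemma \ref{lem:oracle}. On $\Omega_t$ the set $J$ is regular, so $|\widehat I|\ge|J|$. Finally, \eqref{eq:regular} holds with $\kappa_2=9\kappa^4\kappa_1$, because $\widehat I$ is regular.
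\end{proof}

\section{Estimation in a Fixed Direction}\label{sec:fixed}
The set $\widehat I$ depends on the whole sample, so $\hS$ is not a sum of independent terms. We compare it with a truncated sum that is. The following consequence of Bernstein's inequality is proved in the Appendix.

\begin{lemma}\label{lem:trunc}
Let $q\ge4$, and let $Y_1,\dots,Y_N$ be independent copies of a random variable $Y$ with $\|Y\|_{L_{q/2}}\le1$. Let $k,M\in[1,N]$ and $b=\sqrt{N/k}$. With probability at least $1-4e^{-k}$, at most $Ck$ indices satisfy $|Y_i|>b$, and for every $I$ with $|I^c|\le M$,
\[
\Big|\sum_{i\in I}Y_i\one(|Y_i|\le b)-N\E Y\Big|\le C\left(\sqrt{Nk}+M(N/M)^{2/q}\right).
\]
\end{lemma}

\begin{proposition}\label{prop:fixed}
In the setting of Proposition \ref{prop:regular} there is $\kappa_3(q,\kappa)$ such that for every $x,y\in\R^d$ and every $k\ge t+d_q$,
\[
\PP\left(\Omega_t\cap\left\{|\inr{(\hS-\Sigma)x,y}|>\kappa_3\,\sigma(x)\sigma(y)\sqrt{\frac kN}\right\}\right)\le4e^{-k}.
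\]
\end{proposition}

\begin{proof}
In this proof, constants may depend on $q$ and $\kappa$. We may assume that $\sigma(x)=\sigma(y)=1$. Set $Y_i=\kappa^{-2}\inr{X_i,x}\inr{X_i,y}$, so that $\|Y_i\|_{L_{q/2}}\le1$. By \eqref{eq:regular} and the Cauchy-Schwarz inequality, on $\Omega_t$,
\begin{equation}\label{eq:top}
\sum_{i\in K}|Y_i|\le C\sqrt{N(|K|+d_q)}\qquad\text{for every }K\subset\widehat I.
\end{equation}
If $k>N$, the claim follows from \eqref{eq:top} with $K=\widehat I$.

If $k\le N$, apply Lemma \ref{lem:trunc} with $M=16d+2t$ and $I=\widehat I$. Observe that
\[
M(N/M)^{2/q}\le C\left(d(N/d)^{2/q}+t(N/t)^{2/q}\right)\le C\left(\sqrt{Nd_q}+\sqrt{Nt}\right)\le C\sqrt{Nk}.
\]
So the truncated sum over $\widehat I$ is within $C\sqrt{Nk}$ of $N\E Y$. The truncation removes at most $Ck$ terms, and by \eqref{eq:top} they contribute at most $C\sqrt{Nk}$.
\end{proof}

\noindent\textbf{Proof of the upper bound in Theorem \ref{thm:main}.}
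There are three cases.

Suppose first that $\delta^{-2/(q-2)}\le d$, and use the sample covariance. The Fuk-Nagaev inequality \cite{Nag} states that for independent, centred $Y_i$ with $\|Y_i\|_{L_{q/2}}\le1$,
\[
\PP\Big(\Big|\sum_{i\le N}Y_i\Big|\ge s\Big)\le C(q)Ns^{-q/2}+2\exp(-c(q)s^2/N).
\]
Apply it to $Y_i=(\inr{X_i,u}^2-\sigma^2(u))/(2\kappa^2\sigma^2(u))$. The resulting marginal accuracy is of order $\sqrt{n/N}+\delta^{-2/q}N^{2/q-1}$, which is the claimed rate.

Next, suppose that $\delta^{-2/(q-2)}>d$ and $q>4$. Apply Proposition \ref{prop:fixed} with $x=y=u$, $t=\log(9/\delta)$ and $k=t+d_q$.

Finally, suppose that $1/\delta>d$ and $q=4$. Compute $\widehat\psi$ from the first half of the sample, and choose a positive definite matrix $B$ such that
\[
\widehat\psi(u)/(3\kappa^2)\le\inr{Bu,u}^{1/2}\le2\widehat\psi(u)\qquad\text{for all }u.
\]
On the event of Lemma \ref{lem:oracle}, $\Sigma$ is a valid choice, and every valid choice is equivalent to $\Sigma$ up to a factor depending on $\kappa$. Apply the estimator \eqref{eq:opnorm} to the vectors $B^{-1/2}X_i$ from the second half, and transform back. The relative error is at most $C(\kappa)\sqrt{(d+n)/N}$ in every direction. \qed

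\begin{remark}\label{rem:rank}
Theorem \ref{thm:sparse} does not involve the dimension. Suppose that $q>4$ and that we are given $\lambda$ and $r\ge1$ with $\|\Sigma\|_\op\le\lambda$, $\tr(\Sigma)\le\lambda r$ and $N\ge C(q,\kappa)(r+n)$. In the definition of $\hS$, replace $\widehat\psi(u)$ by $\sqrt\lambda\|u\|_2$ and $d$ by $r$. The proofs of Propositions \ref{prop:regular} and \ref{prop:fixed} then apply with $\sqrt\lambda\|\cdot\|_2$ in place of $\sigma(\cdot)$. For each $u\in S^{d-1}$, with probability at least $1-\delta$,
\[
|\inr{(\hS-\Sigma)u,u}|\le C(q,\kappa)\,\lambda\left(\sqrt{\frac nN}+\left(\frac rN\right)^{1-2/q}\right).
\]
For $d\ge r$ and $\delta\le c_1r^{-(q-2)/2}$, the lower bound in dimension $\lfloor r\rfloor$ shows that this rate is optimal.
\end{remark}

\section{Estimation on Arbitrary Sets}\label{sec:sets}
Proposition \ref{prop:fixed} says that, on one event, the error has subgaussian increments at every level $k\ge t+d_q$. This is enough for generic chaining. The error is bilinear, so unlike in \cite{AM,BM} the chain is needed only in the analysis and plays no part in the estimator.

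By Talagrand's majorizing measure theorem \cite{Tal14}, for a bounded set $U$ there are subsets $U_s\subset U$ with $|U_s|\le2^{2^s}$, and maps $\pi_s:U\to U_s$, such that
\begin{equation}\label{eq:MM}
\sup_{u\in U}\sum_{s\ge0}2^{s/2}\sigma(u-\pi_su)\le C\ell(U).
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:universal}.}
Choose such maps for $U$ and for $V$, and denote both by $\pi_s$. Write $F(x,y)=\inr{(\hS-\Sigma)x,y}$. Fix $1\le t\le cN$, and let $s_0$ be the smallest integer with $2^{s_0}\ge t+d_q$. Since $F$ is bilinear and continuous,
\begin{align*}
F(u,v)=F(\pi_{s_0}u,\pi_{s_0}v)&+\sum_{s>s_0}F(\pi_su-\pi_{s-1}u,\ \pi_sv)\\
&+\sum_{s>s_0}F(\pi_{s-1}u,\ \pi_sv-\pi_{s-1}v).
\end{align*}
As $u$ and $v$ vary, at most $2\cdot2^{3\cdot2^s}$ pairs $(x,y)$ appear at level $s\ge s_0$. Apply Proposition \ref{prop:fixed} to each of them with $k=2^{s+2}$. Outside an event of probability at most
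\[
5e^{-t}+\sum_{s\ge s_0}8\cdot2^{3\cdot2^s}e^{-2^{s+2}}\le C_3e^{-t},
\]
where $C_3$ is an absolute constant, every pair at level $s$ satisfies
\[
|F(x,y)|\le2\kappa_3\,\sigma(x)\sigma(y)\frac{2^{s/2}}{\sqrt N}.
\]
Sum these estimates and use \eqref{eq:MM}. For every $u\in U$ and $v\in V$,
\[
|F(u,v)|\le\frac{C\kappa_3}{\sqrt N}\left(2^{s_0/2}\sigma(U)\sigma(V)+\sigma(V)\ell(U)+\sigma(U)\ell(V)\right).
\]
Since $2^{s_0}\le2(t+d_q)$, the theorem follows by setting $t=\log(C_3/\delta)$. \qed

\section*{Appendix}
\noindent\textbf{Proof of Lemma \ref{lem:oracle}.}
For $u\ne0$, the Paley-Zygmund and Chebyshev inequalities give
\[
\PP\left(|\inr{X,u}|\ge\tfrac12\sigma(u)\right)\ge2\beta\qquad\text{and}\qquad\PP\left(|\inr{X,u}|>3\kappa^2\sigma(u)\right)\le\beta/2 .
\]
Each of these events is a union of two half-spaces, so they form a class of VC dimension at most $Cd$. By the VC and bounded differences inequalities (see \cite{Ver}), with probability at least $1-e^{-c\beta^2N}$ all the empirical frequencies are within $\beta/4$ of the probabilities, provided that $N\ge Cd/\beta^2$. On that event, at least $\lceil\beta N\rceil$ of the numbers $|\inr{X_i,u}|$ are at least $\sigma(u)/2$, and fewer than $\lceil\beta N\rceil$ exceed $3\kappa^2\sigma(u)$. \qed

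\medskip\noindent\textbf{Proof of Lemma \ref{lem:trunc}.}
Since $\E Y^2\le1$, we have $\PP(|Y|>b)\le k/N$. The first claim therefore fails with probability at most $e^{-k}$, by the binomial tail bound.

Put $Y_i'=Y_i\one(|Y_i|\le b)$. Then $|\E Y_i'-\E Y|\le1/b$, and by Bernstein's inequality, with probability at least $1-2e^{-k}$,
\[
\Big|\sum_{i\le N}Y_i'-N\E Y\Big|\le C\sqrt{Nk}.
\]
Let $h=(N/M)^{2/q}$. For every $I$ with $|I^c|\le M$,
\[
\sum_{i\in I^c}|Y_i'|\le Mh+\sum_{i\le N}|Y_i'|\one(|Y_i|>h).
\]
The last sum does not depend on $I$, and its mean is at most $Nh^{1-q/2}=Mh$. By Bernstein's inequality again, it is at most $Mh+C\sqrt{Nk}$ with probability at least $1-e^{-k}$. \qed

\begin{thebibliography}{99}
\bibitem{AM} P. Abdalla and S. Mendelson. Covariance estimation with direction dependence accuracy. \emph{Probab. Theory Related Fields}, 194:371--409, 2026.
\bibitem{AZ} P. Abdalla and N. Zhivotovskiy. Covariance estimation: optimal dimension-free guarantees for adversarial corruption and heavy tails. arXiv:2205.08494.
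\bibitem{ALPT} R. Adamczak, A. Litvak, A. Pajor and N. Tomczak-Jaegermann. Quantitative estimates of the convergence of the empirical covariance matrix in log-concave ensembles. \emph{J. Amer. Math. Soc.}, 23, 2010.
\bibitem{ACHLZ} I. Aden-Ali, Y. Cherapanamjeri, M. M. H{\o}gsgaard, K. G. Larsen and N. Zhivotovskiy. Phase transitions in heavy-tailed mean estimation under $\ell_p$ norms. arXiv:2611.20176.
\bibitem{BM} D. Bartl and S. Mendelson. Uniform mean estimation via generic chaining. arXiv:2502.15116.
\bibitem{BUV} M. Bun, J. Ullman and S. Vadhan. Fingerprinting codes and the price of approximate differential privacy. \emph{STOC}, 2014.
\bibitem{CWZ} T. Cai, Y. Wang and L. Zhang. Score attack: a lower bound technique for optimal differentially private learning. Preprint, 2023.
\bibitem{CC} Z. Chen and Y. Cherapanamjeri. Statistical barriers to affine-equivariant estimation. arXiv:2310.10758.
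\bibitem{DLLO} L. Devroye, M. Lerasle, G. Lugosi and R. I. Oliveira. Sub-Gaussian mean estimators. \emph{Ann. Statist.}, 44, 2016.
\bibitem{GLPT} O. Gu\'edon, A. Litvak, A. Pajor and N. Tomczak-Jaegermann. On the interval of fluctuation of the singular values of random matrices. \emph{J. Eur. Math. Soc.}, 19, 2017.
\bibitem{KMS} G. Kamath, A. Mouzakis and V. Singhal. New lower bounds for private estimation and a generalized fingerprinting lemma. arXiv:2205.08532.
\bibitem{Ke} Y. Ke, S. Minsker, Z. Ren, Q. Sun and W.-X. Zhou. User-friendly covariance estimation for heavy-tailed distributions. arXiv:1811.01520.
\bibitem{LM19} G. Lugosi and S. Mendelson. Mean estimation and regression under heavy-tailed distributions: a survey. \emph{Found. Comput. Math.}, 19:1145--1190, 2019.
\bibitem{LM24} G. Lugosi and S. Mendelson. Multivariate mean estimation with direction-dependent accuracy. \emph{J. Eur. Math. Soc.}, 26, 2024.
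\bibitem{LT} X. Lyu and K. Talwar. Fingerprinting codes meet geometry: improved lower bounds for private query release and adaptive data analysis. \emph{STOC}, 2025.
\bibitem{Men16} S. Mendelson. Upper bounds on product and multiplier empirical processes. \emph{Stochastic Process. Appl.}, 126, 2016.
\bibitem{MP} S. Mendelson and G. Paouris. On the singular values of random matrices. \emph{J. Eur. Math. Soc.}, 16, 2014.
\bibitem{Nag} S. V. Nagaev. Large deviations of sums of independent random variables. \emph{Ann. Probab.}, 7, 1979.
\bibitem{Nar} S. Narayanan. Better and simpler lower bounds for differentially private statistical estimation. arXiv:2310.06289.
\bibitem{OR} R. I. Oliveira and Z. F. Rico. Improved covariance estimation: optimal robustness and sub-Gaussian guarantees under heavy tails. \emph{Ann. Statist.}, 52:1953--1977, 2024.
\bibitem{PH} V. S. Portella and N. Harvey. Lower bounds for private estimation of Gaussian covariance matrices under all reasonable parameter regimes. arXiv:2404.17714.
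\bibitem{vR} D. von Rosen. Moments for the inverted Wishart distribution. \emph{Scand. J. Statist.}, 15, 1988.
\bibitem{Tal95} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. IH\'ES}, 81, 1995.
\bibitem{Tal14} M. Talagrand. \emph{Upper and Lower Bounds for Stochastic Processes}. Springer, 2014.
\bibitem{Tik} K. Tikhomirov. Sample covariance matrices of heavy-tailed distributions. \emph{Int. Math. Res. Not.}, 2018.
\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}

\end{document}
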